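\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\let\phi=\varphi

\title{On point-like interaction of two fermions with a third particle:
a short proof of Minlos's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Minlos \cite{M2} described the lower part of the spectrum of the
Ter-Martirosian--Skornyakov operator with angular momentum $1$ for two
fermions of mass $1$ and a third particle of mass $m$. There are thresholds
$0<m_1<m_0$ such that:
1) for $m_1\leqslant m<m_0$ all selfadjoint extensions are bounded below;
2) for $m<m_1$ the spectrum of each extension near $-\infty$ is a sequence
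$\lambda_n=\lambda_0e^{n\delta}+O(1)$.
We give a short self-contained proof in which neither an eigenfunction nor
a resolvent of the operator is computed. The homogeneous part of the
operator has Fredholm index $-1$ off the positive half-line. It follows
that the negative spectrum of any extension of this part is one orbit of a
discrete group of dilations. The proof also improves $O(1)$ to $o(1)$.
\end{abstract}

\section{Introduction and main results}

This note concerns the papers of Minlos \cite{M1,M2} (see also the survey
\cite{M3}) on two fermions of mass $1$ that interact at zero range with a
particle of mass $m>0$. Put $\mu=2/(m+1)\in(0,2)$. The central object of
these papers is an auxiliary operator in $L_2(\R^3)$ commuting with
rotations. Its radial part $M=M_{l=1}$ for angular momentum $1$ acts in
$L_2(\R_+,r^2dr)$ as
\begin{align}
\label{M}
(M\phi)(r)={}&2\pi^2\sqrt{(1-\mu^2/4)\,r^2+1}\;\phi(r)\\
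&+2\pi\int_{-1}^1\xi\,d\xi\int_0^\infty
\frac{\rho^2\phi(\rho)\,d\rho}{r^2+\rho^2+\mu\xi r\rho+1}\nonumber
\end{align}
on the domain $D=\{\phi:\ \phi,\,r\phi\in L_2(\R_+,r^2dr)\}$.
We study $M$ itself. For its relation to the three-particle Hamiltonian,
which depends on the choice of the function space, see \cite{C,MO}.

The following statement contains the main theorem of \cite{M2}, together
with the result of \cite{M1} on deficiency indices on which that theorem
rests.

\begin{theor}\label{thm}
There are constants $0<m_1<m_0$ such that $M$ is closed and symmetric with
deficiency indices $(1,1)$ for all $m<m_0$, and the following holds.
\begin{itemize}
\item[{\rm 1.}]
If $m\in[m_1,m_0)$, then $k=\inf_{\phi\in D,\,\|\phi\|=1}(M\phi,\phi)$ is
finite. Below $k$, the spectrum of any selfadjoint extension of $M$ is
empty or is one simple eigenvalue.
\item[{\rm 2.}]
If $m\in(0,m_1)$, then $M$ is unbounded below, and each selfadjoint
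extension has simple eigenvalues $\lambda_n$, $n>n_0$, with
\begin{equation}\label{asymp}
\lambda_n=\lambda_0e^{n\delta}+o(1),\qquad n\to\infty .
\end{equation}
The numbers $\lambda_0<0$ and $n_0$ depend on the extension, while
$\delta>0$ does not.
\item[{\rm 3.}]
For each extension in assertion {\rm 2} there is $\kappa<0$ such that its
spectrum below $\kappa$ is exactly $\{\lambda_n:n>n_0\}$.
\end{itemize}
\end{theor}

\begin{rem}
The constants $m_1\approx0.0735$ and $m_0\approx0.0812$ (see \cite{C} for
these values) are those of \cite{M2}. The normalization \eqref{M} is the
one that yields the symbol (2.9)--(2.10) used there. In formula (1.8) of
the arXiv version of \cite{M2} the integral is printed with another
coefficient and without the $1$ in the denominator. Our proof applies with
or without this $1$, and with any fixed positive coefficient in place of
$2\pi$.
\end{rem}

The proof in \cite{M2} starts from the position of the zeros of a Mellin
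symbol in a strip and from a description of the adjoint operator, both
taken from earlier work. It solves the eigenvalue equation as a Riemann
boundary problem by a regularized Cauchy integral, estimates the solution,
proves its uniqueness, and constructs the resolvent to exclude other
spectrum. None of these steps is needed below. They are replaced by one
computation of an index (Section \ref{s2}) and by the fact that a nonzero
discrete subgroup of $\R$ has the form $\delta\Z$ (Section \ref{s3}).

From \cite{M1,M2} we keep the splitting of $M$ into a homogeneous and a
bounded part, the symbol, the argument for assertion 1, and the use of Riesz
projections in Section \ref{s4}; all of this is proved here. The geometric
law for three particles with point interaction goes back to Minlos and
Faddeev \cite{MF}. Makarov and Tsekanovski\u\i\ \cite{MT} explained such
laws by the invariance of an extension under a cyclic group of dilations,
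and Section \ref{s3} is a variant of that idea. The action of dilations on
extensions is also studied in \cite{Kr}. Truncated convolutions in the
logarithm of the momentum are familiar from the Efimov effect \cite{S}
(cf.\ also \cite{MM}). Lemma \ref{index} is a special case of the
Gohberg--Krein index formula, and we prove it by the homotopy argument that
is usual for Toeplitz operators \cite{D}. What we add is the reduction
\eqref{reduction} and the sign property in Lemma \ref{symbol}. Together
they give both the deficiency indices and the absence of negative essential
spectrum.

Apart from one table integral we use only textbook operator theory
\cite{D,K}: the spectral theorem, Riesz projections, and these two facts.
\begin{itemize}
\item[(F)]
A bounded operator that is invertible modulo compact operators is Fredholm.
Compact perturbations preserve the Fredholm property and the index
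$\dim\ker-\dim\operatorname{coker}$. The index is constant on
norm-continuous paths of Fredholm operators.
\item[(N)]
A closed symmetric operator $L$ with deficiency indices $(1,1)$ has
selfadjoint extensions. Each extension $A$ satisfies $A\subset L^*$ and
$\dim D(A)/D(L)=1$. Also, $\dim D(L^*)/D(L)=2$.
\end{itemize}

\section{Preparations and the first part of the proof of
Theorem \ref{thm}}\label{s2}

\noindent{\bf 1.}
Let $M_0$ be the operator on $D$ obtained from \eqref{M} by deleting the
summand $+1$ under the root and in the denominator. Then
\begin{equation}\label{split}
M=M_0+M_1,
\end{equation}
where $M_1$ is the sum of two bounded selfadjoint operators. The first is
multiplication by a bounded function tending to $0$ as $r\to\infty$. The
second has the kernel $-2\pi\int_{-1}^1\xi\,d\xi/(Q(Q+1))$, where
$Q=r^2+\rho^2+\mu\xi r\rho\geqslant(1-\mu/2)(r^2+\rho^2)$. It is
Hilbert--Schmidt, because $r\rho$ times this kernel is
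$O((1+r^2+\rho^2)^{-1})$ and so belongs to $L_2(dr\,d\rho)$.

\medskip\noindent{\bf 2.}
We pass to $L_2(\R)$ by the unitary substitution $u(x)=e^{3x/2}\phi(e^x)$
and keep the names of the operators. Now $D=\{u:\ u,\,e^xu\in L_2(\R)\}$
and
\begin{gather}
\label{M0}
M_0u=ae^xu+e^{x/2}\big(K*(e^{x/2}u)\big),\\
a=2\pi^2\sqrt{1-\mu^2/4},\qquad
K(x)=2\pi\int_{-1}^1\frac{\xi\,d\xi}{2\cosh x+\mu\xi}.\nonumber
\end{gather}
The function $K$ is real, even and $O(e^{-|x|})$. Dilations become the
shifts $(U_tu)(x)=u(x-t)$, and
\begin{equation}\label{hom}
U_tD=D,\qquad M_0U_t=e^tU_tM_0,\qquad t\in\R .
\end{equation}

Write $\hat f(z)=\int f(x)e^{-izx}dx$ and put $S(z)=a+\hat K(z)$ for
$|\Im z|<1$. We use the table integral \cite[3.983]{GR}
\[
\int_{-\infty}^\infty\frac{e^{-izx}\,dx}{2\cosh x+2\cos\theta}
=\frac{\pi\sinh\theta z}{\sin\theta\,\sinh\pi z},\qquad 0<\theta<\pi .
\]
The values $\pm\xi$ correspond to $\theta=\pi/2\mp v$, where
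$v=\arcsin(\mu\xi/2)$. Combining them gives
\begin{equation}\label{S}
S(z)=2\pi^2\bigg(\sqrt{1-\mu^2/4}
-\int_0^1\frac{\sinh vz}{\sinh(\pi z/2)}\,\frac{\xi\,d\xi}{\cos v}\bigg).
\end{equation}
Only the following signs will matter.

\begin{lem}\label{symbol}
There are $0<m_1<m_0$ such that the real numbers $S(0)$ and $S(i/2)$ have
the signs of $m-m_1$ and $m-m_0$ respectively. For all $m>0$ and real
$s\neq0$,
\[
S(s)\geqslant S(0),\qquad s\,\Im S(s+i/2)>0 .
\]
\end{lem}

The proof, by convexity of elementary functions, is in the Appendix.

\medskip\noindent{\bf 3.}
Formula \eqref{M0} can be written as
\[
M_0u=C(ae^xu),\qquad Cu=u+h*u,\qquad
h(x)=a^{-1}e^{x/2}K(x)=O(e^{-|x|/2}).
\]
The operator $C$ is bounded. It is the Fourier multiplier with symbol
$S(s+i/2)/a$. Let $\chi$ be the indicator function of $(0,\infty)$.

\begin{lem}\label{index}
For $m<m_0$ the Wiener--Hopf operator $W=1+(C-1)\chi$ is Fredholm of index
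$-1$.
\end{lem}

This lemma is also proved in the Appendix. Let $m<m_0$ and
$\lambda\in\C\setminus[0,\infty)$. Multiplication by $(ae^x-\lambda)^{-1}$
is a bijection of $L_2(\R)$ onto $D$, and
\begin{equation}\label{reduction}
(M_0-\lambda)(ae^x-\lambda)^{-1}=W+(C-1)g,\qquad
g(x)=\frac{ae^x}{ae^x-\lambda}-\chi(x).
\end{equation}
Since $g=O(e^{-|x|})$, the kernel $h(x-y)g(y)$ of the last term is square
integrable. By (F), the operator \eqref{reduction} is Fredholm of index
$-1$. In other words, \emph{$M_0-\lambda$ has closed range and}
\begin{equation}\label{dim}
\dim\ker(M_0^*-\bar\lambda)=1+\dim\ker(M_0-\lambda)<\infty,\qquad
\lambda\notin[0,\infty).
\end{equation}

\medskip\noindent{\bf 4.}
For $u\in D$ the function $f=e^{x/2}u$ lies in $L_2(\R)$, and \eqref{M0}
gives
\begin{equation}\label{form}
(M_0u,u)=\frac1{2\pi}\int_{-\infty}^\infty S(s)\,|\hat f(s)|^2\,ds .
\end{equation}
This is real, so $M_0$ is symmetric and
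$\|(M_0\pm i)u\|^2=\|M_0u\|^2+\|u\|^2$. Taking $\lambda=\pm i$ in item 3,
we see that for $m<m_0$ the operator $M_0$ is closed with deficiency indices
$(1,1)$. The same is then true of its bounded symmetric perturbation $M$.
The selfadjoint extensions of $M$ are exactly the operators $A+M_1$, where
$A$ is a selfadjoint extension of $M_0$. By (N),
\begin{equation}\label{one}
A\subset M_0^*,\qquad\dim D(A)/D=1 .
\end{equation}

Let $m\in[m_1,m_0)$. Then $S(s)\geqslant S(0)\geqslant0$, so
$M_0\geqslant0$ and $k\geqslant-\|M_1\|$. Suppose that the spectral subspace
of $A+M_1$ for some bounded interval $(-R,k)$ has dimension at least $2$.
It lies in $D(A)$, so by \eqref{one} it contains a unit vector $u\in D$.
Then $(Mu,u)<k$, which is impossible. Letting $R\to\infty$ proves
assertion 1.

\section{The negative spectrum of the extensions of $\boldsymbol{M_0}$ for
$\boldsymbol{m\in(0,m_1)}$}\label{s3}

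\begin{prop}\label{geom}
Let $m<m_1$. There is $\delta>0$ such that the negative spectrum of every
selfadjoint extension $A$ of $M_0$ consists of simple eigenvalues
\[
\lambda_n^0=\lambda_0e^{n\delta},\quad n\in\Z,\qquad
\text{where }\lambda_0=\lambda_0(A)<0 .
\]
\end{prop}

\begin{proof}
The function $S$ is bounded on $\R$ and negative near $0$. Since
$C_0^\infty$ is dense in $L_2$, the form \eqref{form} is negative for some
$f\in C_0^\infty$, and $u=e^{-x/2}f\in D$. By \eqref{hom},
$(M_0U_tu,U_tu)=e^t(M_0u,u)\to-\infty$ as $t\to\infty$. Hence $M_0$, $M$
and $A$ are unbounded below.

For $\lambda<0$ the operator $M_0-\lambda$ has closed range and
finite-dimensional kernel, and by \eqref{one} so does $A-\lambda$. As $A$
is selfadjoint, its negative spectrum therefore consists of isolated
eigenvalues.

The operator $M_0$ has no negative eigenvalue. Otherwise, by \eqref{hom},
every negative number would be an eigenvalue of $M_0$, and hence of $A$.
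So \eqref{dim} shows that for each $\lambda<0$ the space
$\ker(M_0^*-\lambda)$ is a line not contained in $D$. Put
\[
D_\lambda=D+\ker(M_0^*-\lambda),\qquad\lambda<0 .
\]
By \eqref{one}, the negative eigenvalues of $A$ are simple, and
\begin{equation}\label{crit}
\lambda<0\text{ is an eigenvalue of }A\quad\Longleftrightarrow\quad
D(A)=D_\lambda .
\end{equation}

Taking adjoints in \eqref{hom} gives $M_0^*U_t=e^tU_tM_0^*$, so that
$U_tD_\lambda=D_{e^t\lambda}$. The shifts thus permute the spaces
$D_\lambda$ transitively. Since the shifts commute, the group
\[
G=\{t\in\R:\ U_tD_\lambda=D_\lambda\}
\]
is the same for all $\lambda<0$. Its definition does not involve $A$.

Fix a negative eigenvalue $\lambda_0$ of $A$. By \eqref{crit}, the negative
spectrum of $A$ is $\{\lambda_0e^t:t\in G\}$. This set is unbounded and its
points are isolated. So $G$ is a nonzero discrete subgroup of $\R$, that
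is, $G=\delta\Z$ with $\delta>0$.
\end{proof}

\section{End of the proof of Theorem \ref{thm}}\label{s4}

Let $m<m_1$. We have seen that $M$ is unbounded below, and it remains to
pass from $A$ to $A+M_1$. Put $c=\|M_1\|+1$. By the Neumann series, for
$0\leqslant\tau\leqslant1$,
\begin{equation}\label{near}
z\in\operatorname{spec}(A+\tau M_1)\quad\Longrightarrow\quad
\operatorname{dist}(z,\operatorname{spec}A)<c .
\end{equation}
Choose $n_0\geqslant1$ with $\lambda^0_{n_0}-\lambda^0_{n_0+1}>2c$. For
$n>n_0$ the circle $|z-\lambda_n^0|=c$ is at distance $c$ from
$\operatorname{spec}A$. The Riesz projection of $A+\tau M_1$ for this
circle is therefore defined and norm-continuous in $\tau\in[0,1]$. Its rank
is constant, and equals $1$ at $\tau=0$. Hence the spectrum of $A+M_1$
inside the circle is a single simple eigenvalue $\lambda_n$.

All these $\lambda_n$ lie below $\kappa=\lambda_{n_0}^0-c$. Conversely, by
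\eqref{near}, each point of $\operatorname{spec}(A+M_1)$ below $\kappa$
lies inside one of the circles. This proves assertion 3, and also
assertion 2 with the remainder $O(1)$ of \cite{M2}.

To get $o(1)$, let $\psi$ be a unit eigenvector of $A$ for $\lambda_0$.
Then $\psi_n=U_{n\delta}\psi$ is a unit eigenvector of $A$ for
$\lambda_n^0$. Since $\lambda_n$ is the point of
$\operatorname{spec}(A+M_1)$ nearest to $\lambda_n^0$,
\[
|\lambda_n-\lambda_n^0|\leqslant\|(A+M_1-\lambda_n^0)\psi_n\|
=\|M_1\psi_n\| .
\]
Recall the two parts of $M_1$ in \eqref{split}. The multiplication part,
applied to $\psi_n$, tends to $0$ by dominated convergence. So does the
Hilbert--Schmidt part, because $\psi_n\to0$ weakly. This gives
\eqref{asymp}. \qed

\appendix
\section*{Appendix}
\refstepcounter{section}

\subsection{Proof of Lemma \ref{symbol}}

For $0<v<\pi/2$ put $q=2v/\pi\in(0,1)$. The functions $\sin$ and $\tanh$
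are concave, and $\tan$ and $\sinh$ are convex, on the relevant positive
intervals. All four vanish at $0$. Since $v/2=q\pi/4$, we get for $y>0$
\begin{equation}\label{conv}
\tan\frac v2<q<\sqrt2\sin\frac v2,\qquad
\frac{\sinh qy}{\sinh y}<q<\frac{\tanh qy}{\tanh y}.
\end{equation}
Let $R(z)=\sinh vz/\sinh(\pi z/2)$ be the ratio in \eqref{S}.

We have $R(0)=q$ and $R(i/2)=\sqrt2\sin(v/2)$. Both increase with $v$, as
does $1/\cos v$, and $v$ increases with $\mu$. Hence $S(0)$ and $S(i/2)$
are strictly decreasing functions of $\mu\in[0,2]$. They are continuous,
since $\cos v\geqslant\sqrt{1-\xi^2}$. They are positive at $\mu=0$ and
negative at $\mu=2$, so they have unique zeros, $\mu_1$ and $\mu_0$
respectively. By \eqref{conv}, $S(i/2)<S(0)$ for $\mu>0$, and so
$\mu_0<\mu_1$. Put $m_j=2/\mu_j-1$.

Now let $s\neq0$ be real and $y=\pi s/2$. Then
$R(s)=\sinh qy/\sinh y<R(0)$, which gives $S(s)\geqslant S(0)$. Finally,
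\[
R(s+i/2)=\sqrt2\,\cos\frac v2\cdot\frac{\cosh qy}{\cosh y}\cdot
\frac{\tanh qy+i\tan(v/2)}{\tanh y+i}.
\]
Its imaginary part has the sign of $\tan(v/2)\tanh y-\tanh qy$. This
expression is odd in $y$, and by \eqref{conv} it is negative for $y>0$.
Therefore $s\,\Im S(s+i/2)>0$. \qed

\subsection{Proof of Lemma \ref{index}}

We deform $h$ linearly into $h_1(x)=-2e^{-x}\chi(x)$. For
$0\leqslant\tau\leqslant1$ put
\[
h_\tau=(1-\tau)h+\tau h_1,\qquad C_\tau u=u+h_\tau*u,\qquad
W_\tau=C_\tau\chi+1-\chi ,
\]
so that $W_0=W$. The symbol of $C_\tau$ is
\[
(1-\tau)\,\frac{S(s+i/2)}a+\tau\,\frac{s+i}{s-i}.
\]
Both fractions are negative at $s=0$, and for $s\neq0$ their imaginary
parts have the sign of $s$. For the first fraction this is
Lemma \ref{symbol}. So the symbol never vanishes. It is continuous and
tends to $1$ at infinity, hence $C_\tau$ is invertible.

The commutator of $C_\tau$ and $\chi$ has the kernel
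$h_\tau(x-y)(\chi(y)-\chi(x))$. Its squared Hilbert--Schmidt norm is
$\int|x|\,|h_\tau(x)|^2dx<\infty$. Thus $C_\tau$ commutes with the
projection $\chi$ modulo compact operators, and $C_\tau^{-1}\chi+1-\chi$ is
an inverse of $W_\tau$ modulo compact operators. By (F), all the $W_\tau$
are Fredholm and have the same index.

The operator $C_1$ is unitary, since its symbol has modulus $1$. It maps
$L_2(0,\infty)$ into itself, since $h_1$ vanishes for $x<0$. So $W_1$ is an
isometry. The equation $W_1^*w=0$ reads
\[
w(x)=2\chi(x)\int_x^\infty e^{x-y}w(y)\,dy .
\]
It forces $w=0$ for $x<0$ and $w'=-w$ for $x>0$, and $e^{-x}\chi(x)$ does
satisfy it. Hence the index is $-1$. \qed

\section*{Concluding remarks}

{\bf 1.}
Theorem \ref{thm} does not specify $\delta$, but the value found in
\cite{M2} is easy to recover. For $m<m_1$ we have $S(0)<0<a=S(\pm\infty)$,
so the even function $S$ has real zeros $\pm s_0$ with $s_0>0$. Put
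$w_\pm=\chi(x)e^{-x/2\pm is_0x}$. Since $S(\pm s_0)=0$, for $x>0$ we have
\[
a\,(C^*w_\pm)(x)=-e^{-x/2}\int_{-\infty}^0K(x-y)e^{\pm is_0y}dy
=O(e^{-3x/2}).
\]
Thus $C^*w_\pm\in D$, which means that $w_\pm\in D(M_0^*)$. These two
functions are independent modulo $D$, so by (N) they form a basis of
$D(M_0^*)/D$. In this basis $U_t$ is diagonal with entries
$e^{t/2\mp is_0t}$. The line $D_\lambda/D$ is not a coordinate axis,
because $G\neq\R$. Hence $U_t$ preserves it exactly when $e^{2is_0t}=1$,
and $\delta=\pi/s_0$.

\medskip\noindent{\bf 2.}
The longer method of \cite{M2} also gives an explicit formula for the
eigenfunctions of $M_0^*$. The present method does not give this formula,
and Theorem \ref{thm} does not require it.

\end{document}
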